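\documentclass[11pt,a4paper]{amsart}
\numberwithin{equation}{section}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem*{introthm}{Theorem~\ref{main}}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\D{\mathbb D}
\DeclareMathOperator{\IDiam}{IDiam}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Tame Combings of Minimal Diagrams]{Van Kampen Diagrams of Minimal Diameter Can Be Chosen Tame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hayes proved that a finite presentation with no trivial generator has an intrinsic tame filling function equivalent to its intrinsic diameter function. We give a short proof, in which his iterative construction of van Kampen diagrams is replaced by a single extremal choice. The proof applies to every finite presentation, uses diagrams of minimal diameter, and yields the function $r\mapsto \lceil r\rceil+\IDiam(2\lceil r\rceil)$.

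\bigskip

\noindent 2020 Mathematics Subject Classification: 20F65; 20F05, 20F06.

\bigskip

\noindent Key words: Van Kampen diagrams, intrinsic diameter, tame filling functions.
\end{abstract}

\maketitle

\section{Introduction}

A filling function records how complicated a van Kampen diagram must be in order to fill a loop of a given length; Riley's notes \cite{Riley} survey the subject. The intrinsic diameter function $\IDiam$ does this for the greatest distance from the basepoint to a vertex, measured inside the diagram.

Brittenham and Hermiller \cite{BH} introduced intrinsic tame filling functions to capture more of the shape of a diagram. Here the diagram is swept out by a continuous family of paths from the basepoint to the boundary, and a path that has gone beyond distance $f(r)$ from the basepoint may never come back to within distance $r$. One function $f$ must serve for all boundary words at once, so it is not obvious that any $f$ exists. They showed that such an $f$ bounds $\IDiam$ from above \cite[Prop.~3.2]{BH}.

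Hayes \cite[Th.~6.4]{Hayes} then proved that some such $f$ is equivalent to $\IDiam$, provided that no generator represents the identity. He also reports a concurrent result of Nu'Man and Riley, which gives a larger $f$ in terms of the Dehn function. Our purpose is to give a short, self-contained proof of Hayes's theorem, in the following slightly stronger form.

\begin{introthm}
For every finite presentation $\mathcal P$, the function
\[ f(r)=\lceil r\rceil+\IDiam(2\lceil r\rceil) \]
is an intrinsic tame filling function for $\mathcal P$, and it is equivalent to $\IDiam$. The diagrams that carry the $f$-tame 1-combings can be chosen to have minimal intrinsic diameter.
\end{introthm}

The outline of the proof is due to Hayes. Each edge outside a geodesic spanning tree cuts off a disk, the body of what he calls an icicle. There is a 1-combing whose tameness is governed by these disks, and a disk that reaches too far from the basepoint should be refilled. In \cite{Hayes}, each refilling must leave distances in the rest of the diagram unchanged. This requires padding the new filling until its boundary is simple and has no shortcuts from the basepoint. It also requires carrying a tree and a 1-combing through successive rounds of refilling in order to show that the process ends.

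What is new here is the observation that shortcuts do no harm. Among diagrams of minimal diameter, we choose one with as few vertices as possible at the greatest distance, then as few as possible at the next distance, and so on. Refilling an offending disk with \emph{any} diagram of minimal diameter would improve these counts, so there is no offending disk. The padding and the iteration both disappear, and only one tree and one 1-combing are ever built. We also need no nesting lemma for icicles and no separate reduction to the 1-skeleton.

The remaining tools are familiar. Lexicographically minimal diagrams appear in Ol'shanskii's work on graded presentations \cite{Ol}, and the order we use amounts to the multiset order \cite{DM} on the distances of the vertices. Collapsing a diagram through the edges outside a geodesic spanning tree was used by Gersten and Riley \cite{GR} to bound filling length.

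Section 2 fixes notation, and Section 3 records two elementary facts about icicles. In Section 4 we collapse a diagram onto a spanning tree. Section 5 makes the extremal choice of diagram, and Section 6 combines the two to prove Theorem~\ref{main}.

\section{Preliminary Definitions and Notation}

Our definitions follow \cite{Riley,BH,Hayes}. Fix a finite presentation $\mathcal P=\langle A\mid R\rangle$ of a group $G$. Write $\ell(w)$ for the length of a word $w$ over $A^{\pm1}$, and let $\N[\frac14]=\{0,\frac14,\frac12,\dots\}$. Cells are always open cells.

A \emph{van Kampen diagram} for $w$ is a finite, contractible, combinatorial 2-complex $\Delta\subseteq\R^2$, with edges directed and labeled by $A$ and with a base vertex $*\in\partial\Delta$, subject to two conditions. The boundary circuit of $\Delta$, read counterclockwise from $*$, spells $w$, and that of each 2-cell spells a cyclic conjugate of a word in $R^{\pm1}$. As usual, none of these circuits need be simple. Equivalently, $\Delta$ is what remains of a labeled combinatorial cell structure on $S^2$ after deleting one 2-cell, the \emph{outer cell}, whose boundary spells $w$; all the other 2-cells are labeled by relators as above. By van Kampen's lemma, $w$ has a diagram if and only if $w=_G1$. See \cite{Riley} for these standard facts.

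The \emph{coarse distance} $d_\Delta\colon\Delta\to\N[\frac14]$ from the basepoint is constant on each cell. At a vertex $v$ it is the length of a shortest edge path from $*$ to $v$. On a 1-cell $e$ and on a 2-cell $\sigma$ it is given by
\begin{align*}
d_\Delta(e)&=\min\{d_\Delta(c)\mid c\text{ an endpoint of }e\}+\tfrac12,\\
d_\Delta(\sigma)&=\max\{d_\Delta(e)\mid e\text{ a 1-cell in }\overline\sigma\}-\tfrac14.
\end{align*}
We will use two immediate consequences.
\begin{enumerate}[(D1)]
\item If $d_\Delta\le m$ on the vertices of a subcomplex, then $d_\Delta\le m+\frac12$ on the whole subcomplex.
\item Suppose $d_\Delta(y)\le n$ with $n\in\N$, and let $e$ be a 1-cell in the closure of the cell containing $y$. Then $e$ has an endpoint $c$ with $d_\Delta(c)\le n-1$. Indeed, the nearer endpoint has $d_\Delta(c)=d_\Delta(e)-\frac12\le d_\Delta(y)-\frac14<n$.
\end{enumerate}
A spanning tree $T$ of $\Delta^{(1)}$ is \emph{geodesic} if, for each vertex $v$, the arc in $T$ from $*$ to $v$ has length $d_\Delta(v)$. Breadth-first search produces such a tree.

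\begin{Def}
Let $\IDiam(\Delta)$ be the maximum of $d_\Delta$ on the vertices of $\Delta$, and let $\IDiam(w)$ be the minimum of $\IDiam(\Delta)$ over all diagrams for $w$. The \emph{intrinsic diameter function} is the non-decreasing function
\[ \IDiam(n)=\max\{\IDiam(w)\mid w=_G1,\ \ell(w)\le n\},\qquad n\in\N. \]
\end{Def}

\begin{Def}
Let $f$ and $g$ be non-negative functions, each defined on $\N$ or on $\N[\frac14]$. We write $f\preceq g$ if there are constants $K_1,\dots,K_5\ge0$ such that
\[ f(r)\le K_1\,g(K_2r'+K_3)+K_4r'+K_5 \]
for all $r$, where $r'$ is the largest element of the domain of $g$ with $r'\le r$. The functions are \emph{equivalent} if $f\preceq g$ and $g\preceq f$.
\end{Def}

A \emph{1-combing} of $(\Delta,\partial\Delta)$, in the sense of Mihalik and Tschantz \cite{MT}, is a continuous map $\Psi\colon\partial\Delta\times[0,1]\to\Delta$ such that each $\Psi(x,\cdot)$ is a path from $*$ to $x$, this path lies in $\Delta^{(1)}$ when $x$ is a vertex, and it is constant when $x=*$. It is \emph{$f$-tame} if, for all $x\in\partial\Delta$, all $r\in\N[\frac14]$ and all $0\le s\le t\le1$,
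\[ d_\Delta(\Psi(x,t))\le r\quad\Longrightarrow\quad d_\Delta(\Psi(x,s))\le f(r). \]

\begin{Def}
A non-decreasing function $f\colon\N[\frac14]\to\N[\frac14]$ is an \emph{intrinsic tame filling function} for $\mathcal P$ if every word $w=_G1$ has a diagram $\Delta$ for which $(\Delta,\partial\Delta)$ admits an $f$-tame 1-combing.
\end{Def}

\section{Icicles}

Let $T$ be a spanning tree of a van Kampen diagram $\Delta$, and let $e$ be a 1-cell not in $T$.

\begin{Def}
Let $C_e$ be the simple closed curve formed by $e$ and the arc of $T$ joining its endpoints. The \emph{icicle} $D_e$ is the closed disk in $\R^2$ bounded by $C_e$.
\end{Def}

In \cite{Hayes}, this disk is called the body of the icicle, and the icicle also has a tail leading to $*$. We will not need the tail.

\begin{Lemma}\label{icicles}
\leavevmode
\begin{enumerate}[\rm(a)]
\item Every contractible subcomplex containing $C_e$ contains $D_e$. In particular, $D_e$ is a subcomplex of $\Delta$, and $*\notin\Int D_e$.
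\item If a vertex $p$ is not in $\Int D_e$, then the arc in $T$ from $*$ to $p$ misses $\Int D_e$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) holds because $C_e$ is not null-homotopic in the complement of any point of $\Int D_e$. If (b) failed, a subarc would pass through $\Int D_e$ from one vertex of $C_e$ to another. These vertices are also joined by an arc in $C_e\setminus e\subseteq T$, which is impossible in a tree.
\end{proof}

\section{Collapsing onto a Spanning Tree}

The next proposition supplies essentially the 1-combing of \cite[Section 4]{Hayes}, run backwards. We obtain it by induction from elementary collapses. The \emph{tracks} of a deformation retraction $H$ are the paths $H(x,\cdot)$.

\begin{Prop}\label{collapse}
Let $T$ be a spanning tree of a van Kampen diagram $\Delta$. There is a deformation retraction of $\Delta$ onto $T$ such that, for every track $\gamma$ and every time $t$:
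\begin{enumerate}[\rm(1)]
\item if $\gamma(t)\in T$, then $\gamma$ is constant on $[t,1]$;
\item if $\gamma(t)\notin T$, then $\gamma([t,1])\subseteq D_e$ for some 1-cell $e\not\subseteq T$ in the closure of the cell containing $\gamma(t)$.
\end{enumerate}
\end{Prop}

\begin{proof}
We construct such a deformation retraction for every contractible subcomplex $L\supseteq T$, by induction on the number of cells of $L$. The case $L=T$ is trivial, so assume $L\ne T$.

A finite tree does not separate the plane. The connected set $\R^2\setminus T$ meets both $L$ and its complement, so it meets $\partial L$. As $T$ contains all the vertices, some 1-cell $e\not\subseteq T$ of $L$ has $\R^2\setminus L$ on one side. By Lemma~\ref{icicles}(a) we have $D_e\subseteq L$, so the other side of $e$ is a 2-cell $\sigma$ with $\overline\sigma\subseteq D_e$. Thus $e$ occurs exactly once in the boundary circuit of $\sigma$, and in that of no other 2-cell of $L$. Let $L'$ be the subcomplex $L\setminus(e\cup\sigma)$, which contains $T$.

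We collapse $L$ onto $L'$ in the usual way. Let $\chi\colon\D\to\overline\sigma$ be a characteristic map, where $\D$ is the round disk. The set $J=\partial\D\setminus\chi^{-1}(e)$ is an arc or a point, so there is a retraction $\rho\colon\D\to J$. Move each $p\in\D$ along the straight segment to $\rho(p)$. This fixes $J$, and $\chi$ maps $\D\setminus J$ bijectively onto $e\cup\sigma$, so we obtain a deformation retraction of $L$ onto $L'$. Since $\D$ is strictly convex, each point of $e\cup\sigma$ travels through $\sigma$ and reaches $L'$ only at the last instant. Now $L'$ is contractible, and we follow the collapse by the deformation retraction of $L'$ given by induction.

Let $\gamma$ be a track of the result. If $\gamma(t)\in L'$, then the collapse moves this point no further. After a possible pause, $\gamma|_{[t,1]}$ is therefore the end of a track in $L'$, and (1) and (2) hold by induction. Since $T\subseteq L'$, this proves (1) in all cases.

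It remains to check (2) when $\gamma(t)\in e\cup\sigma$, and we do so with this same $e$. For the rest of the collapse, $\gamma$ stays in $\overline\sigma\subseteq D_e$. Afterwards it lies in $L'$ and so misses $e$. It could therefore leave $D_e$ only through $C_e\setminus e\subseteq T$, but by (1) it stops when it reaches $T$.
\end{proof}

\section{Choosing Van Kampen Diagrams with Small Icicles}

We first recall how to refill a disk in a diagram. The new filling need not be a disk, and working on the sphere shows that this causes no difficulty.

\begin{Lemma}\label{refill}
Let $\Delta$ be a diagram for $w$, and let $D\subseteq\Delta$ be a subcomplex homeomorphic to a closed disk. Let $u$ be the label of $\partial D$, read counterclockwise from a vertex $c$, and let $\Theta$ be any diagram for $u$. Then there are a diagram $\Delta'\supseteq\Theta$ for $w$ and a combinatorial map $q\colon\Delta\setminus\Int D\to\Delta'$ with the following properties. The basepoints of $\Delta'$ and $\Theta$ are $q(*)$ and $q(c)$, respectively, and every vertex of $\Delta'\setminus\Theta$ is the image of a vertex of $\Delta\setminus D$.
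\end{Lemma}

\begin{proof}
Complete $\Delta$ and $\Theta$ to spheres $S_\Delta$ and $S_\Theta$ by adding their outer cells. Then $E=S_\Delta\setminus\Int D$ is a closed disk with boundary label $u$, so it can serve as the domain of a characteristic map for the outer cell of $\Theta$. This map $q\colon E\to S_\Theta$ sends $\Int E$ homeomorphically onto $S_\Theta\setminus\Theta$. It sends $\partial E=\partial D$, starting at $c$, edge by edge onto the boundary circuit of $\Theta$, preserving labels.

The cells of $\Theta$ and the images of the cells in $\Int E$ form a combinatorial cell structure on $S_\Theta$, in which each 2-cell keeps its boundary label. Deleting the image of the outer cell of $\Delta$ leaves the required diagram $\Delta'$.
\end{proof}

The map $q$ may identify vertices of $\partial D$, and $\Theta$ may contain shortcuts. Both can only help in the following argument, which is the main step of the paper.

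\begin{Prop}\label{extremal}
Every word $w=_G1$ has a diagram $\Delta$ with $\IDiam(\Delta)=\IDiam(w)$ and the following property. If $T$ is a geodesic spanning tree of $\Delta$ and $c$ is an endpoint of a 1-cell $e\not\subseteq T$, then every vertex $v$ of $D_e$ satisfies
\[ d_\Delta(v)\le d_\Delta(c)+\IDiam(2d_\Delta(c)+2). \]
\end{Prop}

\begin{proof}
Let $M=\IDiam(w)$, and let $N_k(\Delta)$ be the number of vertices of $\Delta$ with $d_\Delta\ge k$. Among the diagrams for $w$ of intrinsic diameter $M$, choose $\Delta$ so that
\[ \bigl(N_M(\Delta),\,N_{M-1}(\Delta),\,\dots,\,N_0(\Delta)\bigr) \]
is lexicographically least. This is possible because $\N^{M+1}$ is well-ordered lexicographically.

Given $T$, $e$ and $c$, put $b=d_\Delta(c)+\IDiam(2d_\Delta(c)+2)$. Suppose that some vertex $v$ of $D_e$ has $m:=d_\Delta(v)>b$. Note that $m\le M$.

Since $T$ is geodesic, its arcs from $*$ to the endpoints of $e$ have total length at most $2d_\Delta(c)+1$. Hence $C_e$ has length at most $2d_\Delta(c)+2$. Its label, read counterclockwise from $c$, is trivial in $G$ because $D_e$ is a diagram for it. So this label has a diagram $\Theta$ with $\IDiam(\Theta)\le\IDiam(2d_\Delta(c)+2)$. Refill $D_e$ with $\Theta$, and let $\Delta'$ and $q$ be as in Lemma~\ref{refill}.

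Let $p$ be a vertex of $\Delta$ not in $\Int D_e$. By Lemma~\ref{icicles}(b), the geodesic in $T$ from $*$ to $p$ lies in the domain of $q$, so
\begin{equation}\label{shorter}
d_{\Delta'}(q(p))\le d_\Delta(p).
\end{equation}
Taking $p=c$ shows that $d_{\Delta'}\le b<m$ on all vertices of $\Theta$. Thus, for $k\ge m$, a vertex counted by $N_k(\Delta')$ is the image of a vertex of $\Delta\setminus D_e$, and by \eqref{shorter} that vertex is counted by $N_k(\Delta)$. Since $v$ lies in $D_e$ and is counted by $N_m(\Delta)$, we conclude that
\[ N_k(\Delta')\le N_k(\Delta)\ \text{ for all }k\ge m,\qquad\text{and}\qquad N_m(\Delta')<N_m(\Delta). \]
The case $k=M+1$ gives $\IDiam(\Delta')\le M$, and hence $\IDiam(\Delta')=M$. The cases $m\le k\le M$ then contradict the choice of $\Delta$.
\end{proof}

\section{Main Theorem}

\begin{Th}\label{main}
For every finite presentation $\mathcal P$, the function
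\[ f(r)=\lceil r\rceil+\IDiam(2\lceil r\rceil) \]
is an intrinsic tame filling function for $\mathcal P$, and it is equivalent to $\IDiam$. The diagrams that carry the $f$-tame 1-combings can be chosen to have minimal intrinsic diameter.
\end{Th}

\begin{proof}
The function $f$ is non-decreasing. It is equivalent to $\IDiam$ because
\[ \IDiam(\lfloor r\rfloor)\le f(r)\le\IDiam(2\lfloor r\rfloor+2)+\lfloor r\rfloor+1. \]

Given $w=_G1$, take $\Delta$ from Proposition~\ref{extremal} and let $T$ be a geodesic spanning tree. Define a contraction $H\colon\Delta\times[0,1]\to\Delta$ in two phases. First apply the deformation retraction of Proposition~\ref{collapse}. Then slide each point of $T$ at constant speed along its arc to $*$. Because $T$ is geodesic, $d_\Delta$ never increases during the slide. The contraction fixes $*$ and keeps every vertex in $T$, so
\[ \Psi(x,t)=H(x,1-t),\qquad x\in\partial\Delta, \]
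is a 1-combing of $(\Delta,\partial\Delta)$.

To see that $\Psi$ is $f$-tame, let $y$ be a point on a track of $H$ with $d_\Delta(y)\le r$, and let $z$ be a later point on that track. We must show that $d_\Delta(z)\le f(r)$.

If $y\in T$, then by Proposition~\ref{collapse}(1) only the slide moves it further. Hence $d_\Delta(z)\le d_\Delta(y)\le r\le f(r)$.

If $y\notin T$, let $e$ be the 1-cell given by Proposition~\ref{collapse}(2), and put $n=\lceil r\rceil$. By (D2), $e$ has an endpoint $c$ with $d_\Delta(c)\le n-1$. Proposition~\ref{extremal} and (D1) then show that, on all of $D_e$,
\[ d_\Delta\le n-1+\IDiam(2n)+\tfrac12<f(r). \]
The track stays in $D_e$ until the slide begins, and the slide does not increase $d_\Delta$. Hence $d_\Delta(z)\le f(r)$.
\end{proof}

\begin{remark}
Like the proof in \cite{Hayes}, this one depends on measuring distance inside the diagram. A 1-cell $e$ whose image in the Cayley graph is close to the identity may be far from $*$ in $\Delta$, and then we have no bound on the length of $C_e$. The argument therefore does not address extrinsic tame filling functions, whose existence is tied to Tschantz's conjecture on tame combability; see \cite{BH}.
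\end{remark}

\end{document}
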